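\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Dint}{D^{\rm int}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of uniqueness for polyharmonic operators]{A short proof of uniqueness for first order perturbations of polyharmonic operators on admissible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
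Assylbekov and Yang proved that, on an admissible manifold, the Dirichlet-to-Neumann map of $(-\Delta_g)^m+X+q$, $m\ge2$, determines the vector field $X$ and the potential $q$. We give a short proof of this theorem. One Fourier series yields both the Carleman estimate and the solvability result, and the adjoint equation is never solved. Repeated integration in the Euclidean variable replaces the attenuated ray transform, so that only the classical injectivity of the geodesic ray transform is needed. The proof applies to all bounded $X$ and $q$, with no condition at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_g$ be the Laplace--Beltrami operator of a smooth compact Riemannian manifold $(M,g)$ with boundary, and let $\nu$ be the outer unit normal. Given a vector field $X\in L^\infty(M,TM)$ and a function $q\in L^\infty(M)$, both possibly complex valued, we study
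$$
\cL_{g,X,q}=(-\Delta_g)^m+X+q .
$$
A function $u\in H^{2m}(M)$ has the Dirichlet and Neumann traces
$$
\gamma u=(\Delta_g^ju|_{\p M})_{j=0}^{m-1},\qquad
\widetilde\gamma u=(\p_\nu\Delta_g^ju|_{\p M})_{j=0}^{m-1},
$$
and the boundary measurements are recorded in the Cauchy data set
$$
C_{g,X,q}=\{(\gamma u,\widetilde\gamma u):u\in H^{2m}(M),\ \cL_{g,X,q}u=0\}.
$$
If $0$ is not an eigenvalue for the boundary condition $\gamma u=0$, this set is the graph of the Dirichlet-to-Neumann map $N_{g,X,q}:\gamma u\mapsto\widetilde\gamma u$.

The problem is to determine $X$ and $q$ from these data when $g$ is known. For $m=1$ a gauge invariance makes this impossible. For $m\ge2$, Krupchyk, Lassas and Uhlmann \cite{KLU} proved uniqueness in Euclidean domains. Assylbekov and Yang \cite{AY} extended their result to the following class of manifolds, introduced by Dos Santos Ferreira, Kenig, Salo and Uhlmann \cite{DKSU}.

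\begin{Definition}
A compact manifold $(M_0,g_0)$ is \emph{simple} if it has strictly convex boundary and each exponential map $\exp_x$, $x\in M_0$, takes its maximal domain diffeomorphically onto $M_0$.
\end{Definition}

\begin{Definition}
We call $(M,g)$, of dimension $n\ge3$, \emph{admissible} if, up to isometry, $M\subset\R\times M_0$ and $g=c\,(dx_1^2+g_0)$, where $(M_0,g_0)$ is simple of dimension $n-1$ and $c>0$ is smooth.
\end{Definition}

We prove the following form of their theorem.

\begin{Theorem}\label{main}
Let $m\ge2$, and let $X_j\in L^\infty(M,TM)$ and $q_j\in L^\infty(M)$, $j=1,2$, be given on an admissible manifold $(M,g)$. Then
$$
C_{g,X_1,q_1}=C_{g,X_2,q_2}\quad\Longrightarrow\quad X_1=X_2\ \text{ and }\ q_1=q_2 .
$$
In particular, when $0$ is a Dirichlet eigenvalue of neither operator, the same conclusion follows from $N_{g,X_1,q_1}=N_{g,X_2,q_2}$.
\end{Theorem}

The main theorem of \cite{AY} is the case where the $X_j$ are Lipschitz and vanish on $\p M$. Two further theorems there remove the vanishing condition, one for smooth coefficients and one under extra assumptions on $M$, each by a separate argument. Theorem~\ref{main} contains all three.

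The closest later work is that of Yan \cite{Y}. Using Gaussian beams and boundary determination, she treats $m=2$ and continuous coefficients on a larger class of manifolds, which we do not consider. For $m=1$, Krupchyk and Uhlmann \cite{KU} recover the magnetic field and the electric potential from bounded coefficients on admissible manifolds.

We keep the complex geometric optics ansatz of \cite{DKSU}. We also keep the strategy of \cite{KLU,AY}: show that $X_1-X_2$ is a gradient, eliminate the gradient with a second family of amplitudes, and then recover the potential. The proof is shortened in three places.

1. The operator $\cL_{g,X,q}$ is inverted on a space of quasiperiodic functions by a Fourier series and a Neumann series. This replaces the Carleman estimates in negative Sobolev spaces and the Hahn--Banach argument. Half-integer frequencies were used for this purpose in Euclidean space by H\"ahner \cite{H}, and Fourier analysis on product manifolds is used in \cite{KSU,S}.

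2. The resulting estimate is applied to the difference of two solutions with equal Cauchy data, in the spirit of \cite{BU}. That difference is then tested against an explicit, approximately harmonic function. No adjoint equation appears and $X_j$ is never differentiated. Hence the coefficients can be extended by zero, and boundary determination is unnecessary.

3. A single statement about one-forms, Proposition~\ref{moments}, completes all three steps. It is a version of the idea of expanding at zero attenuation, used for functions in \cite{DKLS} and for one-forms in \cite{C,KU,Y}. We replace the induction on Taylor coefficients by one observation: modulo exact forms, the kernel of the relevant transform is stable under integration in $x_1$.

Apart from textbook facts, the only result we quote is the injectivity of the ordinary geodesic ray transform on a simple manifold, Theorem~\ref{classical}. The proof in \cite{AY} needs more than this, namely injectivity with small nonzero attenuation \cite[Theorem~7.1]{DKSU} and its extension to nonsmooth integrands by means of \cite{DKS,HS}. None of those results, and no lemma of \cite{AY}, is used here.

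Section~\ref{sec:carleman} inverts $\cL_{g,X,q}$, and Section~\ref{sec:cgo} constructs the special solutions. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. The integral geometry is in Section~\ref{sec:ray}.

\section{Carleman estimates by Fourier series}\label{sec:carleman}

The manifold $M_0$ lies in the interior of a larger simple manifold $(D,g_0)$, which in turn lies in a closed manifold $(N,g_0)$ of the same dimension; see \cite[Section~3.8]{PSU}. We translate $x_1$, multiply $dx_1^2+g_0$ by a small constant, and absorb that constant into $c$. In this way we arrange that
$$
M\subset(0,2\pi)\times\Dint\subset Q:=[0,2\pi]\times N .
$$
Extend $c$ to a smooth positive function on $\R\times N$ of period $2\pi$ in $x_1$, and extend $g$ accordingly. Vector fields and potentials on $M$ are extended by zero. We write $\Delta=\Delta_g$ and $\p_1=\p/\p x_1$. Throughout, $m\ge 2$, the real parameter $\tau$ is large, and constants $C$ are independent of $\tau$.

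Let $\cH^k_\tau$ be the space of restrictions to $Q$ of those $u\in H^k_{\rm loc}(\R\times N)$ for which
$$
u(x_1+2\pi,x')=-e^{-2\pi\tau}u(x_1,x').
$$
Thus $\cH_\tau^0=L^2(Q)$, and $\cH^k_\tau$ contains every function in $H^k(Q)$ that is supported in $M$. Set
$$
\|u\|_\tau=\|e^{\tau x_1}u\|_{L^2(Q)} .
$$
For a function or vector field given only on $M$, this norm is taken over $M$.

\begin{Lemma}\label{laplace}
For large $\tau$ and every integer $k\ge0$, the map $\Delta:\cH_\tau^{k+2}\to\cH_\tau^k$ is bijective, and
\begin{equation}\label{est1}
\tau\|u\|_\tau+\|\nabla u\|_\tau\le C\|\Delta u\|_\tau,\qquad u\in\cH^2_\tau .
\end{equation}
\end{Lemma}

\begin{proof}
By interior elliptic regularity on $\R\times N$, it suffices to take $k=0$.

Suppose first that $c=1$, so that $\Delta$ is $\Delta_0=\p_1^2+\Delta_{g_0}$. Choose an orthonormal basis $(\psi_j)$ of $L^2(N)$ with $-\Delta_{g_0}\psi_j=\mu_j\psi_j$. The functions
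$$
e_{jl}=e^{(il-\tau)x_1}\psi_j(x'),\qquad l\in\tfrac12+\mathbb Z,
$$
form an orthogonal basis of $(\cH^0_\tau,\|\cdot\|_\tau)$, and their gradients are orthogonal too. On $\cH^2_\tau$, the operator $\Delta_0$ multiplies the coefficient of $e_{jl}$ by
$$
p_{jl}=\tau^2-l^2-\mu_j-2il\tau .
$$
Since $|l|\ge\frac12$, we have for $\tau\ge1$
$$
|p_{jl}|\ge|\Im p_{jl}|\ge\tau,\qquad
\frac{\|\nabla e_{jl}\|_\tau^2}{\|e_{jl}\|_\tau^2}=\tau^2+l^2+\mu_j=2\tau^2-\Re p_{jl}\le3|p_{jl}|^2 .
$$
Dividing coefficients by $p_{jl}$ therefore solves $\Delta_0u=f$ for any $f\in\cH^0_\tau$, with $u\in\cH^1_\tau$ satisfying \eqref{est1}. Elliptic regularity gives $u\in\cH^2_\tau$, and this solution is unique because $p_{jl}\ne0$.

For general $c$, put $\sigma=c^{(n-2)/4}$ and $V=\sigma^{-1}\Delta_0\sigma$. Then
$$
\Delta u=c^{-(n+2)/4}(\Delta_0-V)(\sigma u).
$$
The operator $V\Delta_0^{-1}$ has norm $O(\tau^{-1})$ on $\cH^0_\tau$. By a Neumann series, $\Delta_0-V=(I-V\Delta_0^{-1})\Delta_0$ is invertible and obeys \eqref{est1}. The smooth periodic factors $\sigma$ and $c^{-(n+2)/4}$, and the change of metric in the norms, affect only the constant.
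\end{proof}

\begin{Proposition}\label{inverse}
Let $X$ and $q$ be bounded. For large $\tau$, the map $\cL_{g,X,q}:\cH^{2m}_\tau\to\cH_\tau^0$ is bijective, and
\begin{equation}\label{est2}
\tau^m\|u\|_\tau+\tau^{m-1}\|\nabla u\|_\tau+\tau\|\Delta^{m-1}u\|_\tau\le C\|\cL_{g,X,q}u\|_\tau,\qquad u\in\cH^{2m}_\tau .
\end{equation}
\end{Proposition}

\begin{proof}
For $X=0$ and $q=0$, apply Lemma~\ref{laplace} $m$ times. It follows that $K=(X+q)(-\Delta)^{-m}$ has norm $O(\tau^{1-m})$ on $\cH^0_\tau$, which tends to zero because $m\ge2$. Now write $\cL_{g,X,q}=(I+K)(-\Delta)^m$ and invert $I+K$ by a Neumann series.
\end{proof}

\section{Complex geometric optics solutions}\label{sec:cgo}

Fix $\omega\in\p D$. Let $S_\omega$ be the open hemisphere of inward unit vectors at $\omega$, and let $\gamma_{\omega,\theta}:[0,\ell(\omega,\theta)]\to D$ be the maximal geodesic with initial direction $\theta\in S_\omega$. As $D$ is simple, the formula $x'=\gamma_{\omega,\theta}(r)$, $0<r<\ell(\omega,\theta)$, defines polar coordinates $(r,\theta)$ on all of $\Dint$. Define $\rho$, $Z$ and a smooth function $J>0$ by
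$$
\rho=x_1+ir,\qquad Z=\p_1+i\p_r,\qquad d\Vol_g=cJ^2\,dx_1\,dr\,d\theta .
$$
By the Gauss lemma, $\nabla\rho=c^{-1}Z$. Hence $\Delta\rho=(cJ^2)^{-1}Z(J^2)$. Also $Z\rho=0$, so the complex bilinear product $\langle\nabla\rho,\nabla\rho\rangle_g$ vanishes. Therefore
\begin{equation}\label{conj}
e^{\tau\rho}\Delta e^{-\tau\rho}=\Delta-\tau T,\qquad
Ta=2\langle\nabla\rho,\nabla a\rangle_g+(\Delta\rho)a=\frac2{cJ}\,Z(Ja).
\end{equation}
We call $A\in C^\infty(\R\times\Dint)$ an \emph{amplitude} if
$$
Z(c^{-1}ZA)=0\quad\text{in }M .
$$
By \eqref{conj}, this says that $T^2(A/J)=0$ in $M$. For example, each power $\rho^k$ is an amplitude.

\begin{Proposition}\label{cgo}
Let $X$ and $q$ be bounded, let $A$ be an amplitude, and put $a=A/J$. For large $\tau$ there is $u\in H^{2m}(M)$ with $\cL_{g,X,q}u=0$ in $M$ and
$$
u=e^{-\tau\rho}a+R,\qquad \tau\|R\|_\tau+\|\nabla R\|_\tau\le C .
$$
\end{Proposition}

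\begin{proof}
In $M$ we have
$$
F:=\cL_{g,X,q}(e^{-\tau\rho}a)=e^{-\tau\rho}\big[(\tau T-\Delta)^ma-\tau aX\rho+Xa+qa\big].
$$
The bracket is a polynomial in $\tau$ with bounded coefficients. Since $m\ge2$, the coefficient of $\tau^m$ is $T^ma=0$. Thus $\|F\|_\tau\le C\tau^{m-1}$. Extend $F$ by zero and take $R=-\cL_{g,X,q}^{-1}F$, using Proposition~\ref{inverse}.
\end{proof}

These solutions will be paired with the explicit functions
$$
v=e^{\tau\rho}\,b(\theta)/J,\qquad b\in C_0^\infty(S_\omega).
$$
Since $T(b/J)=0$, formula \eqref{conj} with $-\tau$ in place of $\tau$ gives $\Delta v=e^{\tau\rho}\Delta(b/J)$. In particular,
\begin{equation}\label{vbound}
|v|+|\Delta v|\le Ce^{\tau x_1}\quad\text{in }M .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Assume that $C_{g,X_1,q_1}=C_{g,X_2,q_2}$. Write
$$
\cL_j=\cL_{g,X_j,q_j},\qquad X=X_1-X_2,\qquad q=q_1-q_2,
$$
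and let $\alpha=\langle X,\cdot\,\rangle_g$ be the one-form dual to $X$. We regard $\alpha$ and $q$ as defined on $\R\times D$ and zero outside $M$. Integrals in $dx_1\,dr\,d\theta$ are over $\R\times\Dint$.

\begin{Proposition}\label{identity}
For every $\omega\in\p D$, every amplitude $A$ and every $b\in C_0^\infty(S_\omega)$,
\begin{equation}\label{idX}
\int\alpha(Z)\,A\,b\,dx_1\,dr\,d\theta=0 .
\end{equation}
If $X=0$, then also
\begin{equation}\label{idq}
\int cq\,A\,b\,dx_1\,dr\,d\theta=0 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $u=e^{-\tau\rho}a+R$ be the solution of $\cL_2u=0$ from Proposition~\ref{cgo}. By hypothesis, $\cL_1\tilde u=0$ has a solution $\tilde u\in H^{2m}(M)$ with the same traces as $u$. The difference $w=u-\tilde u$ satisfies
$$
\cL_1w=f:=Xu+qu,\qquad\gamma w=\widetilde\gamma w=0 .
$$
Each of $w,\Delta w,\dots,\Delta^{m-1}w$ lies in $H^2(M)$ and vanishes on $\p M$ together with its normal derivative. By Green's formula, $\Delta$ commutes with extension by zero on such functions. So the zero extension of $w$ has $\Delta^mw\in L^2$, and by elliptic regularity it belongs to $\cH^{2m}_\tau$. Thus \eqref{est2} applies to $w$.

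For $v=e^{\tau\rho}b/J$, Green's formula also gives
$$
\int_Mfv\,d\Vol_g=\int_M\big[(-1)^m(\Delta^{m-1}w)\,\Delta v+(X_1w+q_1w)\,v\big]\,d\Vol_g .
$$
Using \eqref{vbound}, then \eqref{est2} and $m\ge2$, we obtain
\begin{equation}\label{key}
\Big|\int_Mfv\,d\Vol_g\Big|\le C\big(\|\Delta^{m-1}w\|_\tau+\|\nabla w\|_\tau+\|w\|_\tau\big)\le\frac C\tau\,\|f\|_\tau .
\end{equation}

The bounds on $R$ show that $f=-\tau e^{-\tau\rho}aX\rho+f_0$ with $\|f_0\|_\tau\le C$. In particular $\|f\|_\tau\le C\tau$. Dividing \eqref{key} by $\tau$ and letting $\tau\to\infty$ gives
$$
\int_M(X\rho)\,A\,b\,J^{-2}\,d\Vol_g=0 .
$$
This is \eqref{idX}, because $X\rho=c^{-1}\alpha(Z)$ and $J^{-2}d\Vol_g=c\,dx_1\,dr\,d\theta$.

If $X=0$, then $f=e^{-\tau\rho}qa+qR$ with $\|qR\|_\tau\le C/\tau$. Now $\|f\|_\tau\le C$, and letting $\tau\to\infty$ in \eqref{key} gives \eqref{idq}.
\end{proof}

The theorem follows from three applications of Proposition~\ref{moments}, which is proved independently in the next section.

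\begin{proof}[Proof of Theorem~\ref{main}]
Take $A=\rho^k$, $k\ge0$, in \eqref{idX}. Proposition~\ref{moments}(a) gives $\alpha=d\phi$, where $\phi$ is Lipschitz and compactly supported in $\R\times\Dint$.

Next we show that $\phi=0$. Choose $\chi\in C_0^\infty(\R\times\Dint)$ equal to $1$ near $M\cup\supp\phi$, and fix $\omega$ and $k$. In polar coordinates, $\chi c\rho^k$ belongs to $C_0^\infty(\R^2\times S_\omega)$. Convolve it in the variables $(x_1,r)$ with $(2\pi\rho)^{-1}$, the fundamental solution of the Cauchy--Riemann operator $Z$. This gives a smooth function $A$ with $ZA=\chi c\rho^k$. Near $M$ we have $c^{-1}ZA=\rho^k$, so $A$ is an amplitude. By \eqref{idX} and an integration by parts,
$$
0=\int(Z\phi)\,A\,b\,dx_1\,dr\,d\theta=-\int c\phi\,\rho^k\,b\,dx_1\,dr\,d\theta .
$$
Since $\omega$, $k$ and $b$ are arbitrary, Proposition~\ref{moments}(b) gives $c\phi=0$. Hence $X_1=X_2$.

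Finally, take $A=\rho^k$ in \eqref{idq}. Proposition~\ref{moments}(b) gives $cq=0$, that is, $q_1=q_2$.
\end{proof}

\section{Moments and the ray transform}\label{sec:ray}

It remains to prove the following statement. Recall that $\rho$, $Z$ and the coordinates $(r,\theta)$ depend on $\omega$.

\begin{Proposition}\label{moments}
Let $\alpha$ be a one-form and $F$ a function, both bounded, measurable and compactly supported in $\R\times\Dint$.
\begin{enumerate}
\item[(a)] Suppose that $\int\alpha(Z)\rho^kb\,dx_1\,dr\,d\theta=0$ for all $\omega\in\p D$, all integers $k\ge0$ and all $b\in C_0^\infty(S_\omega)$. Then $\alpha=d\phi$ for a Lipschitz function $\phi$ compactly supported in $\R\times\Dint$.
\item[(b)] Suppose that $\int F\rho^kb\,dx_1\,dr\,d\theta=0$ for all such $\omega$, $k$ and $b$. Then $F=0$.
\end{enumerate}
\end{Proposition}

Let $\p_+SD=\{(\omega,\theta):\omega\in\p D,\ \theta\in S_\omega\}$, with the measure $|\langle\theta,\nu\rangle|\,d\theta\,d\omega$, where $\nu$ is now the unit normal of $\p D$. The geodesic ray transform of a function $f$ and a one-form $\xi$ on $D$ is
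$$
I[f,\xi](\omega,\theta)=\int_0^{\ell(\omega,\theta)}\big[f(\gamma_{\omega,\theta}(r))+\xi(\dot\gamma_{\omega,\theta}(r))\big]\,dr .
$$
By Santal\'o's formula, integration along geodesics is a bounded map from $L^2$ of the unit sphere bundle of $D$ to $L^2(\p_+SD)$; see \cite[Section~3.2]{DPSU}. We use the classical description of the kernel of $I$.

\begin{Theorem}\label{classical}
Let $(D,g_0)$ be simple, and let $f$ and $\xi$ be square integrable. If $I[f,\xi]=0$ almost everywhere, then $f=0$ and $\xi=dp$ for some $p\in H^1_0(D)$.
\end{Theorem}

This goes back to Mukhometov \cite{Mu} and Anikonov and Romanov \cite{AR} in the smooth case, and to Stefanov and Uhlmann \cite{SU} in $L^2$. The statement above is \cite[Theorem~5.3]{DPSU} with zero magnetic field, applied to real and imaginary parts.

\begin{proof}[Proof of Proposition~\ref{moments}]
(a) We use product coordinates $(x_1,x')$ on $\R\times D$, and we differentiate and integrate one-forms in $x_1$ coefficient by coefficient. For a square integrable one-form $\beta$ on $\R\times D$ that vanishes for large $|x_1|$, set
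$$
I_k\beta(\omega,\theta)=\int_0^{\ell(\omega,\theta)}\!\!\int_\R\beta_{(x_1,\gamma_{\omega,\theta}(r))}\big(\p_1+i\dot\gamma_{\omega,\theta}(r)\big)\,(x_1+ir)^k\,dx_1\,dr .
$$
Like $I$, this is defined almost everywhere and is continuous in $L^2$, as long as the support in $x_1$ stays in a fixed interval. Let $\cK$ be the space of all such $\beta$ with $I_k\beta=0$ almost everywhere for every $k\ge0$. Since $b$ is arbitrary, the hypothesis implies that $\alpha\in\cK$.

Fix $\eta\in C_0^\infty(\R)$ with $\int\eta=1$. We claim that every $\beta\in\cK$ can be written as
\begin{equation}\label{division}
\beta=d\big(\eta(x_1)p(x')\big)+\p_1\beta',\qquad p\in H^1_0(D),\quad\beta'\in\cK .
\end{equation}
Indeed, write $\int_\R\beta\,dx_1=f\,dx_1+\xi$, with $f$ a function and $\xi$ a one-form on $D$. Then $I[f,i\xi]=I_0\beta=0$, so Theorem~\ref{classical} gives $f=0$ and $\xi=dp$ with $p\in H^1_0(D)$. The form $\beta-d(\eta p)$ thus has integral zero in $x_1$. Its primitive $\beta'$ in $x_1$, taken from $-\infty$, is square integrable and vanishes for large $|x_1|$.

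To see that $\beta'\in\cK$, note first that $d(\eta p)\in\cK$. For $p\in C_0^\infty(\Dint)$ this follows by integrating by parts, since $Z\rho^k=0$, and for $p\in H^1_0(D)$ it follows by density. Hence $\p_1\beta'\in\cK$, and an integration by parts in $x_1$ gives
$$
(k+1)I_k\beta'=-I_{k+1}(\p_1\beta')=0,\qquad k\ge0 .
$$
This proves \eqref{division}.

Applying $d$ to \eqref{division} gives $d\beta=\p_1d\beta'$ in the sense of distributions on $\R\times\Dint$. Starting from $\alpha$ and iterating, we find for each $k$ a form $\beta_k\in\cK$ with
$$
d\alpha=\p_1^k\,d\beta_k .
$$
Pair any coefficient of $d\alpha$ with a test function of $x'$. The result is a distribution on $\R$ which, for every $k$, is the $k$th derivative of a compactly supported distribution. Its Fourier transform is entire and vanishes to infinite order at $0$, so it is zero. Hence $d\alpha=0$.

Now put $\phi(x_1,x')=\int_{-\infty}^{x_1}\alpha(\p_1)(t,x')\,dt$. We saw above that $\int_\R\alpha(\p_1)\,dx_1=0$, so $\phi$ is compactly supported in $\R\times\Dint$. From $d\alpha=0$ we get $\p_1\alpha=d(\alpha(\p_1))=\p_1d\phi$. Both $\alpha$ and $d\phi$ vanish for large negative $x_1$, so $\alpha=d\phi$. As $\alpha$ is bounded, $\phi$ is Lipschitz.

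(b) Apply (a) to $\alpha=F\,dx_1$, for which $\alpha(Z)=F$. Then $d\phi=F\,dx_1$, so $\phi$ does not depend on $x'$. Since $\phi$ vanishes near $\R\times\p D$, it vanishes identically, and so does $F$.
\end{proof}

\end{document}
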